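\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{definition}[theorem]{DEFINITION}
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{openproblem}[theorem]{OPEN PROBLEM}
\newcommand{\head}[1]{\par\smallskip\noindent{\it #1}\ }
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ga}{\Gamma}

\title{Changes of Direction along Geodesics in Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ammann asked whether the elements of a finitely generated virtually nilpotent group can always be written as shortest words with boundedly many changes of letter. We show that they cannot, and we find the order of the number of changes needed. In a two-step nilpotent group, $\exp(O(\sqrt{\log\log n}))$ changes suffice for elements of length $n$. This order is attained in the free two-step nilpotent groups of rank at least $24$. In free nilpotent groups of higher step a linear number of changes is needed for every generating set.
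\end{abstract}

\noindent AMS Subject Classification (2020): Primary 20F18, 20F65; Secondary 53C22, 68R15

\section{Introduction}

\begin{definition}
A \emph{syllable} of a word is a maximal run of equal letters. Let $S$ be a finite generating set of a group $\Ga$, and put $S^\pm=S\cup S^{-1}$. A word over $S^\pm$ is \emph{geodesic} if no shorter word has the same value. The \emph{change function} $\chi_S(n)$ is the least $B$ such that every element of length at most $n$ is the value of a geodesic word with at most $B$ syllables. If $\chi_S$ is bounded, then $(\Ga,S)$ has \emph{bounded minimal generation} (BMG).
\end{definition}

This property comes from Riemannian geometry. Hedlund \cite{hedlund} and Bangert \cite{bangert} constructed metrics on tori whose shortest curves run along a few closed geodesics and change between them only a bounded number of times. Ammann \cite{ammann} found that the same construction works for a fundamental group with bounded minimal generation. He showed that such groups are virtually nilpotent, and that lattices in Heisenberg groups are examples. He asked whether every finitely generated virtually nilpotent group is an example (\cite{ammann}, Open Problem 7.2), and whether the property depends on the generating set.

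For Lie groups, where real exponents are allowed, the situation is understood through the work of Stoll. The number of syllables can be bounded in step two \cite{stoll1}, but not in step three \cite{stoll2}. For discrete groups less is known. A rearrangement argument of Shafrir \cite{shafrir} bounds $\chi_S$ for two-step groups whose commutator subgroup has rank one. On the other hand, Lejeune, Rigo and Rosenfeld \cite{lrr} found words in three letters, with doubly exponentially decreasing exponents, which admit no rearrangement at all. Their words give $\chi_S(n)\ge c\log\log n$ for a basis of the free two-step group of rank three. So in step two there is an arithmetic obstruction which the Lie group does not see.

Our main result gives the size of this obstruction. Write $N_{k,c}$ for the free nilpotent group of rank $k$ and step $c$.
\begin{quote}
For every two-step nilpotent group and every finite generating set,
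$\chi_S(n)\le\exp\big(C\sqrt{\log\log n}\big)$ for large $n$. For $N_{k,2}$ with $k\ge24$ and every generating set in general position, also
$\chi_S(n)\ge\exp\big(c\sqrt{\log\log n}\big)$ for large $n$.
\end{quote}
For a free basis, both constants are asymptotic to $\sqrt{2\log k}$ as $k\to\infty$ (Theorem \ref{twostep}). The lower bound outgrows every power of $\log\log n$. It comes from words modelled on a tree, which we construct in Section \ref{main}. It also shows that bounded minimal generation depends on the generating set, even for torsion-free nilpotent groups (Corollary \ref{depend}).

From step three on, the behaviour is different. Every torsion-free nilpotent group of step at least three has a generating set with linear change function. For $N_{k,c}$ with $k\ge2$ and $c\ge3$ this holds for \emph{every} generating set, and no group commensurable with $N_{k,c}$ has bounded minimal generation (Theorem \ref{higher}). Hence the answer to Ammann's problem is negative. This part is easier. It adapts to arbitrary generating sets the obstruction found by Stoll \cite{stoll2} and exploited by Bodart \cite{bodart} and by Bodart and Tashiro \cite{bt}. In Section \ref{express} we apply it to Riemannian metrics.

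We do not decide whether there is a two-step group for which all generating sets fail.

\section{Rearrangements of words}

In this section and the next we work with words over a finite alphabet, without inverses.

\begin{definition}
Two words are \emph{equivalent} if each letter occurs equally often in both and if, for all letters $u\ne v$, they contain equally many pairs consisting of a $u$ and a later $v$.
\end{definition}

This is the $2$-binomial equivalence studied in \cite{lrr}. The following observation is essentially contained there.

\begin{lemma}\label{value}
Equivalent words have the same value in every two-step nilpotent group. Conversely, let the letters be elements of $N_{k,2}$ with linearly independent images in the abelianization. Then words with the same value are equivalent.
\end{lemma}

\begin{proof}
Order the letters and sort the word. As commutators are central, its value is that of the sorted word times one commutator of $u$ and $v$ for each pair in which a letter $v$ precedes a smaller letter $u$. This proves the first statement. In the second situation the abelianization determines the sorted word. The commutators of pairs of letters are linearly independent in $[N_{k,2},N_{k,2}]=\Lambda^2\Z^k$, so their exponents are determined too.
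\end{proof}

\begin{theorem}\label{upper}
Fix $k\ge2$. Every word of length at most $n$ over $k$ letters is equivalent to a word with at most
$$\exp\Big(\big(\sqrt{2\log(k+1)}+o(1)\big)\sqrt{\log\log n}\Big)$$
syllables.
\end{theorem}

The proof applies, at many scales, the pigeonhole argument that Eisenbrand and Shmonin \cite{es} used for integer cones.

\begin{proof}
Let $w$ be lexicographically least in its class. Let $B$ be the number of its syllables, and $B(t)$ the number of those of length at least $t$. We claim that for integers $t\ge t'\ge1$
\begin{equation}\label{rec}
B(t')\le(k+1)B(t)+k+4k^2\,\frac{\log B+\log(t+1)}{\log(t'+1)}.
\end{equation}

Removing the syllables of length at least $t$ leaves at most $B(t)+1$ intervals, of total length at most $Bt$. In each interval, arrange the syllables of length at least $t'$ in disjoint pairs, each pair having a common letter, so that at most $k$ syllables are left over. The number of pairs is at least
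$$\tfrac12\big(B(t')-(k+1)B(t)-k\big).$$

Suppose that $\rho$ of the pairs have the letter $x$. Let $v_j\in\Z^{k-1}$ count the other letters between the two syllables of the $j$-th of these pairs. For integers $|c_j|\le t'$ we may transfer $c_j$ letters from the first syllable of the $j$-th pair to the second, for all $j$ simultaneously. The new word is equivalent to $w$ if $\sum c_jv_j=0$.

Assume that this equation has a solution $c\ne0$ with $|c_j|\le t'$. Consider the first syllable whose length changes, and the letter $y\neq x$ following it. One of the two transfers $\pm c$ first differs from $w$ by having $x$ in place of $y$, and the other by having $y$ in place of $x$. One of these words is smaller than $w$, which is impossible.

Hence the sums $\sum c_jv_j$ with $0\le c_j\le t'$ are all different. Their entries lie between $0$ and $B^2t^2$, so
$$(t'+1)^\rho\le(B^2t^2+1)^{k-1}\le\big(B\cdot(t+1)\big)^{2k}.$$
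Summing the resulting bound for $\rho$ over the $k$ letters gives (\ref{rec}).

Put $\kappa=k+1$, and let $J$ be minimal with $\kappa^{J(J+1)/2}>\log_2(n+1)$. For $0\le j\le J$ define $t_j$ by
$$\log_2(t_j+1)=\kappa^{(j+1)+(j+2)+\dots+J}.$$
Then $B(t_0)=0$ and $B(t_J)=B(1)=B$. Inequality (\ref{rec}) gives
$$B(t_j)\le\kappa B(t_{j-1})+5k^2\kappa^j\log_2(2B).$$
Therefore $B\le5k^2J\kappa^J\log_2(2B)$. Since $J=(1+o(1))\sqrt{2\log\log n/\log\kappa}$, the theorem follows.
\end{proof}

\section{Main construction}\label{main}

Here we show that Theorem \ref{upper} has the correct order.

\begin{theorem}\label{lower}
Fix $r\ge2$. For every large $n$ there is a word of length at most $n$ over $6r+12$ letters such that every equivalent word has at least
$$\exp\Big(\big(\sqrt{2\log r}-o(1)\big)\sqrt{\log\log n}\Big)$$
syllables.
\end{theorem}

The idea is as follows. A letter which moves across a factor $p^Tq^T$ changes its numbers of pairs with $p$ and with $q$ by $T$. If different factors have sufficiently independent exponents, these changes cannot cancel, and the factors act as walls. We subdivide the space between two walls by much shorter walls and repeat this many times.

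The difficulty is that the alphabet is fixed, so the letters of a wall occur again at smaller scales. If these small occurrences could move freely, they could cancel the effect of a crossing. We prevent this by long guards at both ends of each compartment.

\head{The word.}
We use three disjoint copies of the ordered alphabet
$$g<p_0<q_0<p_1<q_1<\dots<p_r<q_r<h.$$
The copies are indexed by the residues modulo $3$, which we call \emph{types}. The letters $g,h$ are \emph{guard letters}, and the others are \emph{wall letters}.

Fix $D\ge1$. Take the rooted tree with levels $0,\dots,D$ in which each node $s$ of level less than $D$ has children $s1,\dots,sr$. For a node $s$ of level $l$ put
$$W_s=g^{G_l}\;p_0^{T_s}q_0^{T_s}\;W_{s1}\;p_1^{T_s}q_1^{T_s}\;W_{s2}\;\cdots\;W_{sr}\;p_r^{T_s}q_r^{T_s}\;h^{G_l}.$$
The displayed letters have type $l$, and the factors $W_{si}$ are omitted if $l=D$. The $2r+4$ displayed powers are the \emph{blocks} of $s$. These blocks, and the occurrences of letters in them, have \emph{level} $l$. Let $w$ be the word of the root.

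The exponents are defined by descending induction. Put $Z=400(r+1)r^D$, which exceeds the total number of blocks. Let $M_l$ be the number of occurrences of level at least $l$, so that $M_l=0$ for $l>D$, and put $m_l=M_l+Z$. Enumerate the nodes of level $l$ by $\nu(s)=1,\dots,r^l$ and set
$$Q_l=m_{l+1}^{10},\qquad T_l=Q_l^{\,r^l+1},\qquad T_s=T_l+Q_l^{\,\nu(s)},\qquad G_l=T_l^2.$$
Note that $T_l<T_s\le2T_l$ and $M_l\le ZG_l$.

\head{Inversions.}
Let $w'$ be equivalent to $w$. We identify the $i$-th occurrence of each letter in $w$ with its $i$-th occurrence in $w'$. Two occurrences are \emph{inverted} if their order in $w'$ differs from their order in $w$. The \emph{post} of a block of length $t$ is its $\lceil t/2\rceil$-th occurrence. Since occurrences of one letter are never inverted, we have the following facts.
\begin{description}
\item[\rm(F1)] Among the inversions between two letters $u,v$, those in which $u$ comes first in $w$ are as numerous as those in which $v$ does.
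\item[\rm(F2)] If $y$ lies between $x$ and $z$ in $w$ and is inverted with neither, then $x$ and $z$ are not inverted.
\item[\rm(F3)] An occurrence inverted with the post of a block is inverted with at least half of that block.
\end{description}

\begin{lemma}\label{key}
For $0\le l<D$ the following statements hold.
\begin{description}
\item[\rm(I$_l$)] No occurrence of type other than $l$ is inverted with the post of a wall block of level $l$.
\item[\rm(II$_l$)] At most $m_{l+3}^5$ occurrences of level $l$ are inverted with the post of some guard block of level $l+1$.
\end{description}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{lower}]
Choose an occurrence of $g$ in each of the $r^D$ leaves. Between two consecutive ones lies the post of a wall block of level $D-1$. By (I$_{D-1}$) the same is true in $w'$. Thus $w'$ has at least $r^D$ syllables.

We have $m_l\le2ZG_l\le m_{l+1}^{42r^l}$ and $m_{D+1}=Z$. So the length of $w$ is at most the number $n_D$ defined by
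$$\log n_D=42^{D+1}r^{D(D+1)/2}\log Z.$$
This number satisfies $\log\log n_D=(\frac12+o(1))D^2\log r$. Given $n$, take the largest $D$ with $n_D\le n$. Then $D\log r=(\sqrt{2\log r}-o(1))\sqrt{\log\log n}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
We assume both statements for all levels below $l$. Abbreviate $m=m_{l+3}$, $T=T_l$ and $Q=Q_l$. Then $400\le Z\le m\le m_{l+1}$ and $T\ge Q^2$.

The word of a node other than the root is flanked by two wall blocks of its parent. So the induction hypothesis and (F2) give:
\begin{description}
\item[\rm(S)] Let $s$ have level $j\le l$. An occurrence inside $W_s$ and one outside $W_s$ are not inverted, unless one of them has type $j-1$.
\end{description}

\head{Step 1: Two letters of type $l$.}
Let $u<v$ be letters of type $l$. Call an inversion between them \emph{backward} if $v$ comes first in $w$, and \emph{forward} otherwise.

Consider a backward inversion. Let $j$ be the larger of the levels of its two members, or $j=l$ if that level exceeds $l$. Then $j\equiv l$ modulo $3$, so by (S) both members lie in the same $W_s$ with $s$ of level $j$. They cannot both lie in blocks of $s$, since these blocks are in alphabetical order. Hence $j=l$, and one member has level at least $l+3$. The other does not lie in a guard block of $s$, because $g$ is the smallest letter and $h$ the largest.

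It follows that there are at most $m(2ZT+m)\le3m^2T$ backward inversions. By (F1),
\begin{equation}\label{forward}
\text{there are at most $3m^2T$ forward inversions between $u$ and $v$.}
\end{equation}
Using (F3) and $G_l/2>3m^2T$, we draw two conclusions.
\begin{description}
\item[\rm(a)] If $s$ has level $l$, then no occurrence in $W_s$ of a wall letter of type $l$ is inverted with the post of a guard block of $s$.
\item[\rm(b)] At most $12m^2$ occurrences in guard blocks of level $l$ are inverted with the post of the adjacent wall block of their own node.
\end{description}

\head{Step 2: Few occurrences reach the walls.}
Fix a letter $u$ of type other than $l$, and wall letters $p=p_i$, $q=q_i$ of type $l$. Call an occurrence $x$ of $u$ \emph{active} if it is inverted with an occurrence $y$ of $p$ or $q$ of level at least $l$. Let $\alpha$ be the number of active occurrences.

Suppose that $x$ is active and has level less than $l$. Let $s$ be the node of level $l$ with $y$ in $W_s$. By (S), $x$ has type $l-1$. If its level were at most $l-4$, then $x$ would lie outside the word of the parent of $s$. This contradicts (S), as neither $x$ nor $y$ has type $l-2$. So $x$ has level $l-1$.

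The post of a guard block of $s$ lies between $x$ and $y$. By (a) and (F2), $x$ is inverted with this post. Now (II$_{l-1}$) gives
\begin{equation}\label{alpha}
\alpha\le M_{l+1}+m_{l+2}^5\le2m_{l+1}^5,
\qquad\text{and}\qquad
\alpha\le M_{l+1}\ \text{ if $u$ has type $l+1$.}
\end{equation}

\head{Step 3: No occurrence penetrates far into a wall.}
In this step and the next, $x$ runs over the occurrences of $u$, and $s$ over all nodes whose level is congruent to $l$ modulo $3$. Let $d=d(x,s)$ and $e=e(x,s)$ be the numbers of occurrences in the $p$-block and the $q$-block of $s$ which precede $x$ in $w'$. In $w$ both numbers have the same value $c=c(x,s)\in\{0,T_s\}$. The equivalence of $w$ and $w'$ says that
\begin{equation}\label{balance}
\sum_{x,s}(d-c)=\sum_{x,s}(e-c)=0.
\end{equation}
In $w'$ the first $e$ occurrences of the $q$-block precede the last $T_s-d$ occurrences of the $p$-block. So (\ref{forward}) implies
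\begin{equation}\label{product}
e\,(T_s-d)\le3m^2T.
\end{equation}
If $s$ has level less than $l$, then $T_s\ge M_l^{10}>12m^2T$. If $s$ has level at least $l$ and $x$ is not active, then $d=e=c$.

Suppose that $e>d$. Then the larger factor in (\ref{product}) exceeds $T_s/2$, and the smaller one is at least $e-d$. Hence $e-d\le6m^2T/T_s$. This is impossible for nodes of level less than $l$, and it gives $e-d\le6m^2$ for nodes of level $l$. The blocks of nodes of higher level have total length at most $m$. So the positive terms $e-d$ add up to at most $(6m^2Z+m)\alpha\le7m^3\alpha$. By (\ref{balance}),
\begin{equation}\label{slide}
\sum_{x,s}|e-d|\le14m^3\alpha.
\end{equation}
By (\ref{alpha}) the right-hand side is less than $Q$.

Now let $s$ have level at most $l$. The two factors in (\ref{product}) add up to at least $T_s/2$. So the smaller one is at most $12m^2$, and it vanishes if $s$ has level less than $l$. Consequently there is a number $c'=c'(x,s)\in\{0,T_s\}$ with
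\begin{equation}\label{round}
|d-c'|,\ |e-c'|\ \le\ |e-d|+
\begin{cases}
12m^2&\text{if $s$ has level $l$ and $x$ is active,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
These bounds are less than $T_s/4$. Thus in $w'$ the occurrence $x$ precedes the posts of both blocks if $c'=0$, and it follows both posts if $c'=T_s$. For nodes of level less than $l$, the induction hypothesis gives $c'=c$.

\head{Step 4: No occurrence crosses a wall.}
For $s$ of level $l$ write $\sum_x(c'-c)=f_sT_s$ with $f_s\in\Z$. Only active occurrences contribute, so $|f_s|\le\alpha<Q$. From (\ref{balance}), (\ref{slide}) and (\ref{round}) we obtain
$$\Big|\sum_{s\text{ of level }l}f_sT_s\Big|\le14m^3\alpha+12m^2Z\alpha+m\alpha\le30m^3\alpha<Q,$$
where $m\alpha$ accounts for the nodes of level greater than $l$. The sum is divisible by $Q$, so it vanishes. Reducing it modulo $Q^2,Q^3,\dots,Q^{r^l+1}$ in turn shows that all $f_s$ vanish.

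The occurrences of $u$ keep their order. So those with $c=0$ and those with $c'=0$ are two initial segments, and $f_s=0$ says that they coincide. Hence $c'=c$ for all $x$. As $u$ and $i$ were arbitrary, this proves (I$_l$).

Moreover, (\ref{slide}) and (\ref{round}) now show that
\begin{equation}\label{few}
\text{$u$ has at most $30m^3\alpha$ inversions with the $p$-blocks of level $l$,}
\end{equation}
and the same holds for the $q$-blocks.

\head{Step 5: The next guards.}
Apply (\ref{few}) to the two guard letters of type $l+1$. For them $\alpha\le M_{l+1}\le ZG_{l+1}$. Altogether they have at most $120(r+1)m^3ZG_{l+1}$ inversions with wall blocks of level $l$. By (F3), the number of occurrences in these wall blocks which are inverted with the post of a guard block of level $l+1$ is at most
$$240(r+1)m^3Z\le\tfrac35m^5.$$

Finally, let an occurrence $x$ in a guard block of a node $s$ of level $l$ be inverted with such a post $y$. By (S), $y$ lies in $W_s$. The post of the wall block of $s$ adjacent to the block of $x$ lies between $x$ and $y$. By (I$_l$) it is not inverted with $y$, so it is inverted with $x$. By (b) there are at most $12m^2$ such $x$. This proves (II$_l$).
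\end{proof}

\section{Two-step nilpotent groups}

To pass from words to groups we use the following simple principle. Let $f\colon\Ga\to\R$ be a homomorphism with $f\le1$ on $S^\pm$, and let $A$ be the set of elements of $S^\pm$ on which $f=1$. Then every word over $A$ is geodesic, and every geodesic word with the same value is again a word over $A$. We call such a set $A$ a \emph{face} of $S$.

\begin{lemma}\label{face}
Let $\Ga$ be finitely generated, and let $a_1,\dots,a_k\in\Ga$ be linearly independent in $\Ga/[\Ga,\Ga]\otimes\R$. For large $L$, the set $\{a_1^L,\dots,a_k^L\}$ is a face of a finite generating set.
\end{lemma}

\begin{proof}
Choose a homomorphism $f$ with $f(a_i)=1$ for all $i$, and a finite generating set $S_0$. If $L>\max_{S_0}|f|$, then $f/L$ defines the required face of $S_0\cup\{a_1^L,\dots,a_k^L\}$.
\end{proof}

Say that a generating set $S$ of $N_{k,2}$ is in \emph{general position} if no affine hyperplane of $\R^k$ missing the origin contains the abelianized images of more than $k$ elements of $S^\pm$. A free basis is an example.

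\begin{theorem}\label{twostep}
Let $\Ga$ be a two-step nilpotent group with a finite generating set $S$. Then
$$\limsup_{n\to\infty}\frac{\log\chi_S(n)}{\sqrt{\log\log n}}\le\sqrt{2\log(2|S|+1)}.$$
If $\Ga=N_{k,2}$ with $k\ge24$ and $S$ is in general position, then
$$\liminf_{n\to\infty}\frac{\log\chi_S(n)}{\sqrt{\log\log n}}\ge\sqrt{2\log\big(\lfloor k/6\rfloor-2\big)}>0.$$
\end{theorem}

\begin{proof}
For the upper bound, apply Theorem \ref{upper} to a geodesic word. The rearranged word has the same length, and by Lemma \ref{value} it has the same value.

For the lower bound, take a facet of the convex hull of the image of $S^\pm$ in $\R^k$. It defines a face $A$ of $S$. By general position, $A$ consists of exactly $k$ elements, and their images are linearly independent. Write the word of Theorem \ref{lower}, with $r=\lfloor k/6\rfloor-2$, in letters from $A$. Every geodesic word with the same value is a word over $A$. By Lemma \ref{value} it is equivalent to the given one.
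\end{proof}

\begin{corollary}\label{depend}
Let $H=N_{2,2}$ be the integer Heisenberg group. A suitable direct power of $H$ has two finite generating sets $S,S'$ such that $\chi_S$ is bounded, whereas $\chi_{S'}(n)\ge\exp(c\sqrt{\log\log n})$ for some $c>0$ and all large $n$.
\end{corollary}

\begin{proof}
The group $H$ with its basis has bounded minimal generation, and the property passes to direct products (\cite{ammann}, Section 7). This gives $S$.

Take one factor $H$ for each pair $i<j$ in $\{1,\dots,24\}$. In that factor let $a_i$ and $a_j$ be the two basis elements, and let all other $a_\mu$ be trivial. The elements $a_1,\dots,a_{24}$ of the product are independent in the abelianization, and they generate a copy of $N_{24,2}$. Now apply Lemma \ref{face}, Lemma \ref{value} and Theorem \ref{lower}.
\end{proof}

\head{Remark.}
If one only wants $\chi_{S'}$ to be unbounded, the words of \cite{lrr} can replace Theorem \ref{lower}, and three factors suffice.

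\section{Groups of higher step}

Let us say that a group \emph{dominates} $N_{2,3}$ if it has a homomorphism to $N_{2,3}$ whose image has finite index. Examples are the groups $N_{k,c}$ with $k\ge2$ and $c\ge3$, and their subgroups of finite index.

\begin{theorem}\label{higher}
Let $\Ga$ be a finitely generated group.
\begin{description}
\item[\rm(1)] If $\Ga$ dominates $N_{2,3}$, then every finite generating set $S$ satisfies $\chi_S(n)\ge cn$ for some $c>0$.
\item[\rm(2)] If a subgroup of finite index dominates $N_{2,3}$, then $\Ga$ has bounded minimal generation for no finite generating set.
\item[\rm(3)] If $\Ga$ is torsion-free nilpotent of step at least three, then some finite generating set $S$ satisfies $\chi_S(n)\ge cn$ for some $c>0$.
\end{description}
\end{theorem}

Together with Theorem \ref{twostep}, statement (3) shows that a finitely generated torsion-free nilpotent group has step at most two if and only if all its change functions are sublinear.

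As in \cite{bodart}, we use the Engel group $E$. This is $\R^4$ with the multiplication
$$(x,y,J,I)(x',y',J',I')=(x+x',\ y+y',\ J+J'+yx',\ I+I'+2yJ'+y^2x').$$
A polygonal path in the plane starting at $0$ represents the element formed by its endpoint, $J=\int y\,dx$ and $I=\int y^2\,dx$. Multiplication corresponds to concatenation. The group $E$ is three-step nilpotent, so any two of its elements are the images of the basis of $N_{2,3}$ under a homomorphism.

\head{A choice of coordinates.}
Let $\Lambda$ dominate $N_{2,3}$, and write $\bar s\in\R^2$ for the abelianized image of $s\in\Lambda$. Let $X\subset\Lambda$ be a finite symmetric set whose image spans $\R^2$, with weights $\lambda(s)=\lambda(s^{-1})>0$.

Choose an edge of the polygon spanned by the points $\bar s/\lambda(s)$, and $a,b\in X$ giving its endpoints. Choose an integer $\rho\ge1$ such that $\bar a+\rho\bar b$ is not parallel to any nonzero $\bar s$ with $s\in X$. Let $x$ be the linear function equal to $1$ on the edge, and $y$ a linear function with kernel $\R(\bar a+\rho\bar b)$. There is a homomorphism $\Lambda\to E$ with first coordinates $x$ and $y$, and we regard $x,y,J,I$ as functions on $\Lambda$. For $s\in X$ we then have
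\begin{equation}\label{edge}
\begin{gathered}
x(s)\le\lambda(s),\quad\text{with equality for $s=a$ and $s=b$;}\\
y(s)\ne0\ \text{ whenever equality holds;}\qquad y(ab^\rho)=0.
\end{gathered}
\end{equation}

\begin{lemma}\label{moment}
Let a finite alphabet be mapped to $E$ so that all letters have the same coordinate $x=x_0>0$ and have $y\neq0$. Let $z$ be a nonempty word with $y(z)=0$. Then there is $c>0$ such that every word with the same value as $z^K$ has at least $cK$ syllables.
\end{lemma}

\begin{proof}
Let $s_1\cdots s_n$ be such a word. Comparing $x$-coordinates gives $n=K|z|$. Put $y_i=y(s_1\cdots s_{i-1})$. Since $y(z)=0$, the multiplication rule gives
$$K\,I(z)=\sum_{i=1}^n\big(x_0y_i^2+2y_iJ(s_i)+I(s_i)\big)\ge\frac{x_0}2\sum_{i=1}^ny_i^2-O(n).$$
Thus $\sum y_i^2=O(n)$. Let $\sigma>0$ be the least value of $|y|$ on a letter. A syllable of length $t$ contributes at least $\sigma^2(t^3-t)/12$ to this sum. If the syllables have lengths $t_1,\dots,t_B$, we obtain $n^3/B^2\le\sum t_j^3=O(n)$.
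\end{proof}

For statement (2), and for the next section, we need a version which tolerates bounded errors.

\begin{proposition}\label{robust}
Let a subgroup of finite index in $\Ga$ dominate $N_{2,3}$. Let $\|\cdot\|\colon\Ga\to[0,\infty)$ be subadditive and symmetric. Let $s_1,\dots,s_m\in\Ga$ and $\lambda_1,\dots,\lambda_m>0$ satisfy $\|s_i^n\|\le|n|\lambda_i+O(1)$. Then there are no constants $B,C$ and no finite set $F\subset\Ga$ such that every $\gamma\in\Ga$ can be written as
$$\gamma=u_0s_{i_1}^{n_1}u_1\cdots s_{i_B}^{n_B}u_B
\quad\text{with}\quad u_j\in F,\quad\sum_j|n_j|\lambda_{i_j}\le\|\gamma\|+C.$$
\end{proposition}

\begin{proof}
Suppose that such data exist. Let $\Lambda$ be a normal subgroup of finite index $e$ which dominates $N_{2,3}$. Absorb the remainders of the exponents modulo $e$ into the $u_j$, and then move the $u_j$ to the right. In this way every $\gamma\in\Lambda$ is written as
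\begin{equation}\label{form}
\gamma=z_1^{n_1}\cdots z_B^{n_B}v,\qquad n_j\ge0,\qquad\sum_jn_j\lambda(z_j)\le\|\gamma\|+C.
\end{equation}
Here $v$ lies in a fixed finite subset of $\Lambda$. The $z_j$ lie in a fixed finite symmetric set $X\subset\Lambda$ of conjugates of the elements $s_i^{\pm e}$. Such a conjugate has weight $e\lambda_i$, the smallest value being taken if there is a choice. We still have $\|z^n\|\le n\lambda(z)+O(1)$ for $z\in X$. By (\ref{form}) the image of $X$ spans $\R^2$, so we can choose coordinates as in (\ref{edge}).

Fix $K$, put $A=\lambda(a)+\rho\lambda(b)$, and let $L\to\infty$. The element $\gamma_L=(a^Lb^{\rho L})^K$ satisfies
$$\|\gamma_L\|\le KLA+O(1)=x(\gamma_L)+O(1).$$
So in its representation (\ref{form}) we have $n_j=O(L)$ and
$$\sum_jn_j\big(\lambda(z_j)-x(z_j)\big)=O(1).$$
Passing to a subsequence, we may assume that the $z_j$ and $v$ are fixed and that $n_j/L\to t_j$. If $t_j>0$, then $x(z_j)=\lambda(z_j)$, and hence $y(z_j)\ne0$.

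Apply the automorphism $(x,y,J,I)\mapsto(x/L,y/L,J/L^2,I/L^3)$ of $E$. If $n/L\to t$, the image of a power $z^n$ converges to the element represented by the straight segment to $t\,(x(z),y(z))$. In the limit, (\ref{form}) therefore gives two graphs over $[0,KA]$ with the same value of $\int y^2dx$.

The first graph consists of $K$ teeth of width $A$ and height $|y(a)|$. Its integral is $KA\,y(a)^2/3$. The second consists of at most $B$ segments, whose slopes have absolute value at least some $\sigma>0$ independent of $K$. Its integral is at least $\sigma^2(KA)^3/(12B^2)$. For large $K$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
(1) Choose coordinates as in (\ref{edge}), with $X=S^\pm$ and all weights equal to $1$. The generators with $x=1$ form a face. Apply Lemma \ref{moment} to this face and to $z=ab^\rho$.

(2) Apply Proposition \ref{robust} to the word length and the generators, with all $\lambda_i=1$.

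(3) Let $\mathfrak g$ be the rational Malcev Lie algebra of $\Ga$, with lower central series $\mathfrak g^i$. A rational Lie algebra satisfying $[V,[V,U]]=0$ identically has step at most two. So there are $U,V\in\mathfrak g$ with $[V,[V,U]]\notin\mathfrak g^4$. They are independent modulo $\mathfrak g^2$, and after scaling we may assume that $\exp U,\exp V\in\Ga$. Let $\Lambda$ be the subgroup generated by these two elements.

The largest three-step quotient of the Lie algebra generated by $U,V$ is the free three-step algebra of rank two modulo a proper subspace of its two-dimensional centre. All quotients of that free algebra by a central line are isomorphic, by the action of $GL_2(\Q)$. One of them is the Lie algebra of the rational points of $E$. So there is a homomorphism $\Lambda\to E$ whose coordinates $(x,y)$ are rational and have an image of rank two.

Choose $a,b\in\Lambda$ with $(x,y)$-coordinates $(t,t)$ and $(t,-t)$ for some $t>0$. They are independent in $\Ga/[\Ga,\Ga]\otimes\R$. By Lemma \ref{face}, $\{a^L,b^L\}$ is a face of some generating set. Apply Lemma \ref{moment} with $z=a^Lb^L$.
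\end{proof}

\section{Expressway metrics}\label{express}

We return to the geometric question behind bounded minimal generation. In the metrics of \cite{ammann}, Section 6, finitely many closed curves serve as expressways. One would like distances in the universal cover to be realized, up to a bounded error, with boundedly many changes of expressway. For many nilpotent fundamental groups no metric has this property.

\begin{theorem}\label{metric}
Let $M$ be a closed connected Riemannian manifold such that a subgroup of finite index in $\pi_1(M)$ dominates $N_{2,3}$. Let $c_1,\dots,c_m$ be regular closed curves in $M$, and let $B>0$. Then there are points $o,o'$ in the universal cover which are not joined by any curve with both of the following properties:
\begin{description}
\item[\rm(1)] Its length is at most $d(o,o')+B$.
\item[\rm(2)] It consists of at most $B$ arcs running along lifts of the $c_i$, and at most $B$ further arcs of length at most $B$.
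\end{description}
\end{theorem}

\begin{proof}
Fix $o$ and put $\|\gamma\|=d(o,\gamma o)$ for $\gamma\in\pi_1(M)$. Join each $c_i$ to the base point by a path. This gives elements $s_i\in\pi_1(M)$ with $\|s_i^n\|\le|n|\lambda_i+O(1)$, where $\lambda_i$ is the length of $c_i$.

Suppose that a curve with (1) and (2) joins $o$ to $\gamma o$. Its complete turns around the $c_i$ give powers of the $s_i$. The remaining pieces have bounded length and give elements of a fixed finite set. So $\gamma$ has a representation as in Proposition \ref{robust}, and this cannot happen for all $\gamma$.
\end{proof}

\head{Remark.}
Theorem \ref{metric} concerns shortest curves between two points. It does not exclude metrics with few complete minimal geodesics, such as those constructed in \cite{ammann}, Section 5.
\medskip

In step two the obstruction of Section \ref{main} requires exact minimality, and our proof uses a face consisting of independent generators. We do not know whether it can be removed by a special choice of generators.

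\begin{openproblem}
Does every finitely generated two-step nilpotent group have some finite generating set with bounded minimal generation?
\end{openproblem}

\head{Remark.}
The bound $24$ for the rank reflects our construction. For a basis of $N_{k,2}$ with $3\le k\le23$, the order of $\chi_S(n)$ lies between $\log\log n$ and $\exp(O(\sqrt{\log\log n}))$, and we have not determined it.

\end{document}
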